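\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\e}{\epsilon}
\newcommand{\df}{\stackrel{\rm def.}{=}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }
\begin{document}

\begin{center}
{\large\bf Black holes and the effect of signature change in generic NGR}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

The vacuum equations of new general relativity (NGR) are studied for the non-diagonal, spherically symmetric tetrad with three unknown functions. Mikhail, Wanas and Nashed solved them, in both signatures, under the restriction $\e=0$ on the Hayashi--Shirafuji parameter. Here the restriction is removed. For the indefinite metric we prove that asymptotically flat black holes exist if and only if $\e<1$. For each such $\e\neq0$ and each positive mass there is exactly one whose area radius increases outwards. Its metric is not the Schwarzschild one, and its tetrad, torsion and curvature are analytic across the future horizon. This reverses the conclusion, reached in several earlier works, that generic NGR has no black holes. We then show that for $\e\neq0$ only diagonal solutions survive a change of signature, so the black holes cannot be obtained from real solutions with positive-definite metric. Their energy is calculated by the superpotential method and equals their mass.

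\section{Introduction}

A theory of gravity written in absolute parallelism (AP) geometry has a tetrad as its field variable. A horizon belongs to the space-time of such a theory only if the tetrad, as well as the metric, is regular there. Whether the field equations allow this is a basic question for the new general relativity (NGR) of Hayashi and Shirafuji \cite{HS}. For spherical fields admitting reflections, the departure of NGR from general relativity is measured by one parameter $\e$. Earlier work on these fields falls into two classes.

{\it Work with $\e=0$.} The Lorentzian metric is then the Schwarzschild one, and the tetrad contains an arbitrary function \cite{SNH,As}. This freedom can be used to make the torsion scalars finite at the horizon \cite{LCH2}. Mikhail, Wanas and Nashed \cite{MWN} wrote the equations of the non-diagonal tetrad for arbitrary $\e$ and both signatures, and solved them for $\e=0$. By imposing the Lorentz signature on a positive-definite solution they obtained a metric different from the Schwarzschild one.

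{\it Work with $\e\neq0$.} The diagonal solution is known exactly \cite{HS,GSV,V}, and its would-be horizon is singular \cite{KT}. Non-diagonal solutions were studied at large distances in \cite{SNK}. Obukhov and Pereira \cite{OP} concluded from their spherical solutions that the generic theory has no black holes. L\'opez, Coley, van den Hoogen and Yildirim \cite{LCH,LCY} expanded the general spherical tetrad near a horizon, and concluded that no physically admissible model has black holes distinct from those of the teleparallel equivalent of general relativity.

The purpose of this paper is to treat $\e\neq0$ with the non-diagonal tetrad and without approximation. The values $\e=1/4$ and $\e=1$ are poles of the coupling constants and are excluded throughout. With the definitions of section 2, the results are the following.

\medskip\noindent{\bf Theorem 1.} {\it Let $\e\neq0$.
\begin{itemize}
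\item[(a)] If $\e<1$, there is exactly one black hole without a throat for each mass $m>0$, and none for $m\le0$. Its tetrad is analytic across the future horizon, which is non-degenerate.
\item[(b)] If $0<\e<1/4$, no black hole has a throat.
\item[(c)] If $\e>1$, there is no black hole, with or without a throat.
\end{itemize}}

\noindent{\bf Theorem 2.} {\it Let $\e\neq0$, and consider real tetrads of the form (\ref{tet}).
\begin{itemize}
\item[(a)] If the same asymptotically flat tetrad solves the field equations of both signatures, it is diagonal.
\item[(b)] Suppose that $\mp F\,dT^2+dr^2/F+R^2d\Omega^2$, with $F>0$ and $R'\neq0$ on an interval, are the metrics of a Lorentzian and of a positive-definite solution, both invariant under $\partial_T$. Then both tetrads are diagonal.
\end{itemize}}

The idea that regularity at a horizon and flatness at infinity together fix the radial boost of a frame comes from numerical work on Einstein-aether theory \cite{EJ}. Our local construction at the horizon follows \cite{BFM}, and the uniqueness proof is a comparison argument of Kamke's type \cite{K}. What makes these methods work for all $\e<1$ is the first-order form (\ref{alg}), (\ref{fe}) of the field equations, together with the identity (\ref{key}).

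Section 2 gives the geometric structure and the field equations. Section 3 treats the indefinite metric ({\it Case I}, Theorem 1) and the positive-definite metric ({\it Case II}, Theorem 2). The energy is calculated in section 4, and section 5 compares the solutions with the known ones.

\section{Geometric Structure and Field Equations}

We use $c=G=1$ and the parity-invariant Lagrangian \cite{HS,SNK}
\begin{equation}\label{lag}
{\cal L}=\frac{\sqrt{|g|}}{8\pi}\left[a_1t^{\mu\nu\lambda}t_{\mu\nu\lambda}+a_2C^\mu C_\mu+a_3a^\mu a_\mu\right],\qquad
a_1=\frac{-1}{3(1-\e)},\quad a_2=\frac1{3(1-4\e)} .
\end{equation}
Here $t_{\mu\nu\lambda}$, $C_\mu$ and $a_\mu$ are the tensor, vector and axial parts of the torsion $\Lambda_{\mu\nu\lambda}$. The values of $a_1,a_2$ are those required by the Newtonian limit, and $a_3$ is arbitrary. Put
\[
k\df1-3\e,\qquad \delta\df1-5\e,\qquad \Delta\df(1-\e)(1-4\e).
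\]
We shall often use
\[
\Delta=k^2+\e\delta=(1-2\e)^2-\e=k(1-2\e)-2\e^2 .
\]

\step{The tetrad.} The general stationary tetrad with spherical symmetry, improper rotations included, is that of Robertson \cite{R} used in \cite{MWN}. It can be written as
\begin{equation}\label{tet}
\lambda_0=e_0,\qquad \lambda_a=n^ae_1+R^{-1}\nabla n^a\quad(a=1,2,3).
\end{equation}
Here $n^a$ are the direction cosines, $\nabla$ is the gradient on the unit sphere, and $R$ is the area radius. The orthonormal vectors $e_0,e_1$ are normal to the spheres. Write the generator of time translations as
\[
\chi=\tfrac12y\,(e_0+e_1)+\tfrac12z\,(e_0-e_1).
\]
The tetrad is {\it diagonal} when $y=z$.

A non-zero vector field which preserves a tetrad vanishes nowhere. Hence exactly one of $y,z$ vanishes on a Killing horizon, and by time reversal we may take it to be $z$. Where $y\ne0$, the commuting fields $\chi$ and $(e_1-e_0)/y$ are coordinate fields $\partial_v$ and $\partial_r$. Then
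\begin{equation}\label{null}
e_1-e_0=y\,\partial_r,\qquad e_1+e_0=\frac2y\,\partial_v+z\,\partial_r,
\end{equation}
\begin{equation}\label{met}
ds^2=-F\,dv^2+2\,dv\,dr+R^2d\Omega^2,\qquad F=yz .
\end{equation}
The three unknowns $y,z,R$ depend on $r$, and a prime denotes $d/dr$.

A solution is {\it asymptotically flat} if $y,z,R'\to1$ and $Ry',Rz'\to0$ as $r\to\infty$. A {\it black hole} is an asymptotically flat vacuum solution of class $C^2$ on $r\geq0$, with $y>0$, $R>0$, $z(0)=0$, and $z>0$ for $r>0$. It is {\it without a throat} if $R'>0$ for $r>0$, so that Schwarzschild coordinates cover its exterior. Solutions related by coordinate transformations or constant Lorentz transformations are identified.

\step{The reduced Lagrangian.} Let $\omega^0,\omega^1$ be dual to $e_0,e_1$. The torsion forms of (\ref{tet}) are $d\omega^0$ and $n^ad\omega^1+(dR-\omega^1)\wedge dn^a$. They are determined by two covectors on the $(v,r)$ plane: the divergence $P_A$ of $e_A$ with respect to $\omega^0\wedge\omega^1$, and $w=(dR-\omega^1)/R$. One reads off $a_\mu=0$ and
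\[
C^\mu C_\mu=(P+2w)^2,\qquad
\Lambda^{\mu\nu\lambda}\Lambda_{\mu\nu\lambda}=2\Lambda^{\mu\nu\lambda}\Lambda_{\nu\mu\lambda}=2P^2+4w^2 .
\]
Therefore
\[
t^{\mu\nu\lambda}t_{\mu\nu\lambda}=\tfrac12\left(\Lambda^{\mu\nu\lambda}\Lambda_{\mu\nu\lambda}+\Lambda^{\mu\nu\lambda}\Lambda_{\nu\mu\lambda}-C^\mu C_\mu\right)=(P-w)^2,
\]
and
\begin{equation}\label{Pw}
{\cal L}=\frac{\sqrt{|g|}}{8\pi\Delta}\left[\e P^2+2(1-2\e)P\cdot w+w^2\right].
\end{equation}
On the two null vectors (\ref{null}), $P$ takes the values $y'$ and $z'$, while $Rw$ takes the values $yR'-1$ and $zR'-1$. Define
\[
U\df Ry,\qquad V\df Rz,\qquad h\df R'/R,\qquad \alpha\df hU,\qquad\beta\df hV .
\]
The action per unit $v$ is then $(2\Delta)^{-1}\int L\,dr$, where
\begin{equation}\label{L}
L=\e(U'-1)(V'-1)+k\left[(\alpha-1)(V'-1)+(\beta-1)(U'-1)\right]-\delta(\alpha-1)(\beta-1).
\end{equation}

The field equations of a symmetric tetrad share its symmetry, so it suffices to make symmetric variations \cite{P}. There are five: those of $U,V,R$, and the replacements $dr\to N(r)dr$ and $dv\to dv+f(r)dr$. The last leaves the action unchanged. Thus the full vacuum equations are the Euler--Lagrange equations of (\ref{L}), together with the constraint obtained by varying $N$,
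\begin{equation}\label{con}
\e U'V'+k(\alpha V'+\beta U')-\delta\alpha\beta=1 .
\end{equation}
The left side is the energy integral of (\ref{L}), up to a constant. So (\ref{con}) need only be imposed at one point.

\step{First-order form.} Define $\xi,\eta,p,q$ by the linear relations
\begin{equation}\label{alg}
\begin{aligned}
U'&=1+\delta\xi+kp,&\qquad \alpha&=1+k\xi-\e p,\\
V'&=1+\delta\eta+kq,&\qquad \beta&=1+k\eta-\e q,
\end{aligned}
\end{equation}
which are invertible because $\Delta\neq0$. The derivatives of $L$ with respect to $V',U',\beta,\alpha$ are $\Delta\xi,\Delta\eta,\Delta p,\Delta q$. We also put
\[
X\df1-2\e+\Delta\xi=\e U'+k\alpha,\qquad Y\df1-2\e+\Delta\eta=\e V'+k\beta,
\]
\[
u\df U-V,\qquad \zeta\df\xi-\eta,\qquad
\Phi\df\frac{XY-\e}{\Delta}=1+(1-2\e)(\xi+\eta)+\Delta\xi\eta .
\]
From now on $\e\ne0$. Since $\ln R$ is a cyclic variable, the field equations become
\begin{equation}\label{fe}
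\xi'=hp,\qquad \eta'=hq,\qquad Vp+Uq=2m,\qquad \alpha\beta=\Phi,
\end{equation}
with $m$ a constant. The last equation is (\ref{con}).

From $V\alpha=U\beta$ we get $\e(Vp-Uq)=V(1+k\xi)-U(1+k\eta)$. Differentiating, and using (\ref{alg}) and the first two of (\ref{fe}), gives $(Vp-Uq)'=2\zeta$. The third of (\ref{fe}) is therefore equivalent to either of
\begin{equation}\label{flux}
(Vp)'=\zeta,\qquad (Uq)'=-\zeta .
\end{equation}

\step{Identities.} The expressions for $X-Y$ and $\alpha-\beta$ give
\begin{equation}\label{lin}
\e u'=\Delta\zeta-khu,\qquad \e\zeta'=h(k\zeta-hu).
\end{equation}
This system is linear and homogeneous, so $u$ and $\zeta$ have no common zero unless the tetrad is diagonal. Where $U,V>0$, let $\psi=\frac12\ln(U/V)$ be the rapidity of the boost between $e_0$ and $\chi$. Differentiating $2\e UV\psi'=VX-UY$ gives
\begin{equation}\label{psi}
(UV\psi')'=hu .
\end{equation}
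The constraint $\alpha\beta=\Phi$ can be rearranged, by (\ref{alg}), as either of
\begin{equation}\label{con2}
XV'=1-\beta(\Delta p+2\e),\qquad Xq=1-2\e\xi-\beta U' .
\end{equation}
Differentiating $\alpha$ and $\beta$ in (\ref{alg}), and using (\ref{flux}), we find
\begin{equation}\label{ab}
V\alpha'=Yp-\e\zeta,\qquad U\beta'=Xq+\e\zeta .
\end{equation}
Since $hUV=U\beta=V\alpha$, it follows that
\begin{equation}\label{hUV}
(hUV)'=1-\e(\xi+\eta),\qquad \left[V(\alpha-\e p)\right]'=1-2\e\xi .
\end{equation}

Now introduce three functions of $\xi$ alone,
\begin{equation}\label{fun}
\phi\df\frac{X^2-\e}{\Delta},\qquad
a\df\frac{kX-\e X^2-\e^2}{\Delta},\qquad
b\df\frac{(X+1)(X^2-X+k)}{\Delta},
\end{equation}
and put $\Gamma\df\phi-p$. Then
\[
\Phi=\phi-X\zeta,\qquad \alpha=a+\e\Gamma,\qquad a=X(1-2\e\xi)+\e\phi .
\]
Equations (\ref{con2}) and (\ref{ab}) give
\begin{equation}\label{beta}
XU\beta'=a-\beta\,(XU'+\e\alpha).
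\end{equation}
Finally, by (\ref{flux}), $Y=\e V'+k\beta$ and (\ref{con2}),
\[
\Delta(V\Gamma)'=(X^2-\e)V'+2\Delta\beta Xp-X+Y=\beta\,(\Delta Xp+k-2\e X).
\]
Substituting $\Delta p=X^2-\e-\Delta\Gamma$, we obtain
\begin{equation}\label{key}
(V\Gamma)'+hX\,V\Gamma=\beta\,b .
\end{equation}
As $V\Gamma=0$ on a horizon, {\it $\Gamma$ is positive outside it for as long as $\beta$ and $b$ are positive.}

\section{Solution of the Field Equations}

\subsection*{\it Case I: indefinite metric}

\step{1. The horizon.} Rescaling $\chi$ and the unit of length does not change $\xi,\eta,p,q$. We may thus take $U(0)=R(0)=1$, and restore the normalization at infinity afterwards. Put $x\df X(0)$. At $r=0$ we have $V=\beta=0$, so (\ref{con2}) gives $xV'(0)=1$. As $V>0$ outside, $x>0$ and the horizon is non-degenerate. By (\ref{flux}) and (\ref{con2}), all the horizon values are fixed by $x$:
\begin{equation}\label{data}
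Y_0=\frac\e x,\qquad \zeta_0=\frac{\phi(\xi_0)}x,\qquad p_0=\phi(\xi_0),\qquad
\alpha_0=a(\xi_0),\qquad q_0=\frac{1-2\e\xi_0}x .
\end{equation}

Conversely, each $x>0$ gives exactly one local solution. To see this, take as unknowns $U,\xi,\eta$ and
\[
s_1=V/r-Y/\e,\qquad s_2=Vp/r-\zeta ,
\]
with $h=(1+k\xi-\e p)/U$ and $q=(1+k\eta-hV)/\e$. Since $Y_0\neq0$, the derivatives $U',\xi',\eta'$ are analytic functions of $r$ and these unknowns near the initial point, where $s_1=s_2=0$. The equations for $V$ and $Vp$ read $(rs_i)'=rg_i$, with the analytic functions
\[
g_1=-h(kV/r+\Delta q)/\e,\qquad g_2=-h(p-q).
\]
Thus $s_i(r)=r\int_0^1\sigma g_i(\sigma r)\,d\sigma$. Together with the integrated equations for $U,\xi,\eta$, this defines a contraction on a small real interval, and also on a small complex disc. The solution is therefore unique, analytic at $r=0$, and continuous in $x$. The constraint holds at $r=0$, and hence everywhere.

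\step{2. Infinity.} Where $U,V,h>0$ we use $\tau=\ln R$ as the variable and denote $d/d\tau$ by a dot. Then
\begin{equation}\label{3d}
\dot\xi=p,\qquad\dot\eta=q,\qquad \dot p=\frac{\zeta-p\,(1+\delta\eta+kq)}\beta ,
\end{equation}
where $\alpha=1+k\xi-\e p$, $\beta=\Phi/\alpha$ and $q=(1+k\eta-\beta)/\e$. This is an autonomous analytic system on the domain $\alpha>0$, $\Phi>0$. An asymptotically flat solution tends to its fixed point $\xi=\eta=p=0$.

To first order, $q=-\xi-\eta-p$ and $\dot p=\xi-\eta-p$. The combinations $\xi+\eta$, $p+\eta$ and $2p+3\xi-\eta$ have the exponents $-1$, $-2$ and $+1$. By the stable manifold theorem, a solution which tends to the origin does so exponentially in $\tau$, and lies eventually on a smooth surface
\begin{equation}\label{stable}
p=S(\xi,\eta)=\tfrac12(\eta-3\xi)+O(\xi^2+\eta^2).
\end{equation}
Such a solution is asymptotically flat. Indeed,
\begin{equation}\label{ydot}
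\dot y/y=\left[(1-2\e)p-2\e\xi\right]/\alpha
\end{equation}
is integrable, so $y$ has a positive limit, which we scale to $1$. The analogous formula holds for $z$, and $z/y=\beta/\alpha\to1$, $R'=\alpha/y\to1$.

By (\ref{lin}), the pair $(\zeta,hu)$ obeys a linear system in $\tau$. Since $\dot h/h\to-1$, its matrix tends exponentially to
\[
\begin{pmatrix}k/\e&-1/\e\\ \Delta/\e&-1-k/\e\end{pmatrix}.
\]
The eigenvalues are $1$ and $-2$, the latter with eigenvector $(1,1-\e)$. Levinson's theorem \cite{CL} states that an integrable perturbation of a constant matrix with distinct eigenvalues has a basis of solutions asymptotic to the unperturbed eigensolutions. Hence, unless the tetrad is diagonal,
\begin{equation}\label{tail}
R^2\zeta\to\zeta_*\neq0,\qquad R^2hu\to(1-\e)\zeta_* .
\end{equation}
It follows that $p-q=O(R^{-2})$ and $Vp-Uq\to0$. So $Rp,Rq\to m$, and by integration $R\xi,R\eta\to-m$. Using (\ref{ydot}) and $FR'^2=\Phi$, we get
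\begin{equation}\label{mass}
F=1-\frac{2m}R+o(R^{-1}),\qquad FR'^2=1-\frac{2(1-2\e)m}R+o(R^{-1}).
\end{equation}
Thus $m$ is the gravitational mass. These rates of decay agree with the linear analysis of \cite{SNK}.

\step{3. Bounds on the solution.} Let $\e<1$, and take $x$ in the interval
\[
J=\begin{cases}
(x_+,\,1-2\e),&\e<0,\\
(\sqrt\e,\,1-2\e),&0<\e<1/4,\\
(\max\{0,1-2\e\},\,\sqrt\e),&1/4<\e<1,
\end{cases}
\]
where $x_+$ is the positive value of $X$ at which $a=0$. We have $x_+<1-2\e$, because $a=1-\e$ at $\xi=0$. For $x\in J$ one has $\xi_0<0$, and
\begin{equation}\label{pos}
\phi>0,\qquad a>0,\qquad b>0\qquad\text{for }\xi_0\le\xi\le0 .
\end{equation}
To check this, note that $X$ lies between $x$ and $1-2\e$.
\begin{itemize}
\item If $\e<1/4$, then $\Delta>0$, $X>0$, $X^2>\e$ and $X^2-X+k\geq\frac34(1-4\e)>0$. For $\e<0$, $a$ increases with $X>0$. For $\e>0$, $a$ is concave and is positive at $X=1-2\e$ and at $X=\sqrt\e$, where $\Delta a=\sqrt\e(1+\sqrt\e)^2(1-2\sqrt\e)$.
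\item If $1/4<\e<1$, then $\Delta<0$ and $X^2<\e<1$. The numerator of $a$ is negative, since its discriminant is $(1-\e)^2(1-4\e)<0$. The convex function $X^2-X+k$ is negative, since it equals $\Delta$ at $X=1-2\e$ and $(1+\sqrt\e)(1-2\sqrt\e)$ at $X=\sqrt\e$.
\end{itemize}
Also $q_0>0$. This is clear for $\e>0$, and for $\e<0$ it follows from $\Delta(1-2\e\xi_0)=k-2\e x$.

By (\ref{data}), the solution begins with $U,V,h>0$ and with
\[
{\rm(A)}\quad \xi<0,\ \ q>0;\qquad\qquad
{\rm(B)}\quad \zeta>0,\ \text{ and also }u>0\text{ if }\e<0 .
\]
Let $(0,r_*)$ be the largest interval on which it exists and all these inequalities hold. On this interval (\ref{flux}) gives $p>0$, and (\ref{key}) gives $\Gamma>0$. Hence $\xi$ and $\eta$ increase, and
\[
\eta_0<\eta<\xi<0,\qquad 0<p<\phi(\xi).
\]
In particular $\alpha$, $X$ and $U'$ are bounded.

Whenever $\beta$ is less than a certain positive constant, we have $X\zeta=\phi-\alpha\beta>0$, so that $X>0$, and (\ref{beta}) gives $\beta'>0$. Therefore $\beta$ has a positive lower bound away from $r=0$. So has $\alpha$, because $\alpha=a+\e\Gamma>a$ for $\e>0$, and $\alpha>\beta$ for $\e<0$. Away from the horizon, the orbit thus stays in a compact part of the domain of (\ref{3d}). There are two possibilities.

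{\it (i) $\tau\to\infty$ as $r\to r_*$.} The monotonic functions $\xi,\eta$ are constant on the limit set of the orbit, which is invariant. On that set $p=q=0$, and then $\zeta=0$ by (\ref{3d}). The constraint reduces to $\xi(2+\delta\xi)=0$. The root $\xi=-2/\delta$ is impossible, since $\xi\le0$ would require $\delta>0$ and then $\alpha=(\e-1)/\delta<0$. So the orbit tends to the origin. By step 2, the solution is a black hole without a throat.

{\it (ii) $\tau$ stays bounded.} From $\dot U/U=U'/\alpha$, $h=\alpha/U$ and $V=\beta/h$ we see that $r_*$ is finite, and that the solution continues past $r_*$ with $U,V,h>0$. Also $p(r_*)>0$. One of the inequalities (A), (B) must then become an equality at $r_*$. We say accordingly that $x$ is of type A or of type B.

\step{4. Existence.} We show that the two types form disjoint, open, non-empty subsets of $J$. As $J$ is connected, possibility (i) then occurs for some $x$.

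{\it The types are disjoint.} Suppose $\zeta(r_*)=0$. Then $\zeta'(r_*)\le0$, so $q\ge p>0$. If also $\xi=0$, the positive numbers $\alpha=1-\e p$ and $\beta=1-\e q$ lie on the same side of $1$, although $\alpha\beta=\Phi=1$. So (A) holds at $r_*$. Suppose next that $\e<0$ and $u(r_*)=0$, that is, $\alpha=\beta$. If $q=0$, then $\alpha-\beta=k\zeta-\e p>0$. If $\xi=0$, then $\alpha>1$, while $\alpha^2=1+(1-2\e)\eta\le1$. Both are contradictions, so (A) again holds.

{\it The types are open.} Any of the four functions which vanishes at $r_*$ changes sign there. For type A this follows from $\xi'=hp>0$ and $(Uq)'=-\zeta<0$. For type B it follows from (\ref{lin}), since $u$ and $\zeta$ have no common zero. The inequalities of the other type hold strictly on $[0,r_*]$. By continuous dependence, neighbouring values of $x$ have the same type.

{\it Type B occurs.} Let $\e>0$, and consider the solution with $x=\sqrt\e$. At $r=0$ it has $\xi<0$, $q>0$, $h>0$, $\zeta=0$ and $\zeta'=-h^2/\e<0$. Nearby points of $J$ are therefore of type B.

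For $\e<0$, the solution with $x=x_+$ is explicit: $h=0$, the functions $\xi,\eta,p,q$ are constant, and
\[
U=1+x_+r/\e,\qquad V=r/x_+ .
\]
Here (A) holds throughout, while $u$ changes sign at a point where $U=V>0$. Nearby points of $J$ are again of type B.

{\it Type A occurs.} Let $\e<1/2$, and consider $x=1-2\e$. At $r=0$ we have $\zeta>0$, $u>0$, $\xi=0$ and $\xi'=1-\e>0$. Nearby points of $J$ are of type A.

For $1/2\le\e<1$ we let $x\to0$, so that $Y_0=\e/x\to\infty$. Choose $M$ with $|\xi_0|\le M$ on $J$, and put $\tau_1=4\e M+1$. Consider the part of $(0,r_*)$ on which $\tau\le\tau_1$. Since $\Delta<0$,
\[
\dot Y=\frac{kY-2\e^2-\Delta\beta}{\e}\ \ge\ \frac k\e\,Y-2\e .
\]
So $Y\ge Y_1$ there, with a constant $Y_1$ that tends to infinity as $x\to0$. Since $k<0$, we have $\e V'=Y-k\beta\geq Y_1$, and hence $r/V\le\e/Y_1$. The second of (\ref{hUV}) now gives, for small $x$,
\[
\alpha-\e p\le(1+2\e M)\,\e/Y_1\le\tfrac12,\qquad
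2\e p=1+k\xi-(\alpha-\e p)\ge\tfrac12 .
\]
Thus $\dot\xi\ge1/(4\e)$, and $r_*$ is reached before $\tau=\tau_1$. At $r_*$ we have $\zeta=(X-Y)/\Delta>0$, because $Y$ is large and $X$ is bounded. So $x$ is of type A. This completes the proof of existence.

\step{5. Uniqueness.} Consider any black hole without a throat, with $\e<1$. We first show that
\begin{equation}\label{signs}
u,\ \zeta,\ p,\ q,\ \Gamma>0\quad\text{and}\quad\eta<\xi<0\qquad\text{for }r>0 .
\end{equation}
The function $\psi$ tends to $+\infty$ at the horizon and to $0$ at infinity. By (\ref{psi}) it has no negative minimum, so $u\ge0$. At a zero of $u$ we would have $u'=0$ and hence $\zeta=0$, which is excluded. Thus $u>0$.

At a zero of $\zeta$ we have $\zeta'=-h^2u/\e$. If $\e<0$, then $\zeta_0>0$ and $\zeta$ can cross zero only upwards. If $0<\e<1$, it can cross zero only downwards, and it is positive near infinity by (\ref{tail}). In both cases $\zeta>0$ for $r>0$. By (\ref{flux}), $Vp$ increases from $0$ to $m$, and $Uq$ decreases to $m$. Hence $m>0$, $p>0$ and $q>0$, and $\xi,\eta$ increase to $0$.

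For $\e<1/4$, $X$ increases from $x>0$. For $\e>1/4$, it decreases from $x$ to $1-2\e$, and $\zeta_0\ge0$ gives $x\le\sqrt\e$. In both cases $b>0$, as in step 3, and (\ref{key}) gives $\Gamma>0$. This proves (\ref{signs}).

Now suppose that two such black holes have horizon values $\xi_0^{(1)}<\xi_0^{(2)}$. Use $\xi$ as the variable on both, so that
\[
\frac{d\eta}{d\xi}=\frac qp,\qquad \frac{dp}{d\xi}=\frac{\dot p}p .
\]
At $\xi=\xi_0^{(2)}$ we have $\Gamma_2=0<\Gamma_1$ and $\Phi_2=0<\Phi_1$, while $\partial\Phi/\partial\eta=X>0$. Hence, at this point,
\begin{equation}\label{order}
p_2>p_1,\qquad \eta_1>\eta_2 .
\end{equation}
We claim that (\ref{order}) persists for all larger $\xi<0$. At a first point of failure the two differences cannot both vanish, by uniqueness for (\ref{3d}).

If $\eta_1=\eta_2$ and $p_2>p_1$ there, then
\[
q_1-q_2=\frac{\Phi\,(p_2-p_1)}{\alpha_1\alpha_2}>0 .
\]
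So $\eta_1-\eta_2$ has a positive derivative, which is impossible at its first zero.

If $p_1=p_2$ and $\eta_1>\eta_2$ there, the two solutions have the same $\alpha$, $X$ and $\Gamma$. By (\ref{alg}) and (\ref{ab}),
\[
\e\dot p=kp-\alpha\,\frac{Xp-(\Delta p+\e)\zeta}{\phi-X\zeta}.
\]
Since $X^2p-(\Delta p+\e)\phi=-\e\Gamma$, subtraction gives
\[
\dot p_2-\dot p_1=\frac{\alpha\,\Gamma\,(\eta_1-\eta_2)}{\Phi_1\Phi_2}>0 ,
\]
which is impossible at the first zero of $p_2-p_1$. This proves the claim.

For $\xi$ near $0$, however, both solutions lie on the surface (\ref{stable}), on which $\partial S/\partial\eta>0$. There $\eta_1>\eta_2$ implies $p_1>p_2$, contrary to (\ref{order}). Hence $x$ is unique. By step 1 the black hole is then unique up to a change of the length scale, which multiplies $m$ by an arbitrary positive factor. Theorem 1(a) is proved.

For small $r<0$ this solution has $z<0$ and $R'>0$. By (\ref{null}), both $r$ and $R$ then decrease along the two future null directions $e_0\pm e_1$. The spheres just inside the horizon are trapped, and no signal from them reaches the exterior.

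\step{6. Throats, and the range $\e>1$.} Let $0<\e<1/4$, and consider any black hole. From (\ref{alg}) and (\ref{fe}),
\[
\left[R^{-k/\e}(1+k\xi)\right]'=-\frac k\e\,R^{-k/\e}h^2U\le0 .
\]
The bracket is positive near infinity, so it is positive everywhere. This means $X>2\e^2/k$, and in the same way $Y>2\e^2/k$. At a zero of $hUV$ the constraint gives $XY=\e$, so $X$ and $Y$ are both less than $k/(2\e)$. Then (\ref{hUV}) gives
\[
(hUV)'=\left[k-\e(X+Y)\right]/\Delta>0 .
\]
This holds at every zero, including $r=0$. Hence $h>0$ for $r>0$, which is Theorem 1(b).

For $\e>1$ we have $\Delta>0$, so $XY=\e+\Delta h^2UV>0$ on $r\ge0$. Thus $X$ never vanishes. But a black hole has $X(0)>0$ and $X\to1-2\e<0$. This proves Theorem 1(c).

\subsection*{\it Case II: positive-definite metric}

We now form (\ref{lag}) with the positive-definite metric of a real tetrad. There are two ways to pass from a solution of this theory to the Lorentz signature.

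\step{1. Keeping the tetrad.} The scheme of \cite{MWN} keeps the real tetrad and changes the sign of the norm of $e_0$. Formula (\ref{Pw}) holds for both signatures, with $P\cdot w=\pm P_0w_0+P_1w_1$ and similarly for $P^2$ and $w^2$. The difference of the two Lagrangians is proportional to $\sqrt{|g|}\,Q$, where
\[
Q=\e P_0^2+2(1-2\e)P_0w_0+w_0^2,\qquad P_0=\tfrac12(z-y)',\quad w_0=\tfrac12h(z-y).
\]
Here $y,z$ are the functions of the Lorentzian description. A common solution makes the integral of this difference stationary. The variation $e_0\to f(r)e_0$ multiplies $P_0$ and $w_0$ by $f$, and $\sqrt{|g|}$ by $1/f$. So a common solution has $Q=0$.

If it is asymptotically flat and not diagonal, then $w_0\neq0$ for large $r$, and (\ref{lin}) and (\ref{tail}) give
\[
\frac{P_0}{w_0}=\frac{u'}{hu}-1\to-2,\qquad \frac Q{w_0^2}\to-3(1-4\e)\neq0 .
\]
This contradiction proves Theorem 2(a).

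\step{2. Continuing the time coordinate.} For the positive-definite metric write $\partial_T=\chi^0e_0+\chi^1e_1$, with real components. The derivation of (\ref{L}) then holds with $y=\chi^0+i\chi^1$ and $z=\bar y$. Put $H=R\sqrt F$. The two signatures correspond to
\[
U,V=He^{\pm\psi}\qquad\text{and}\qquad U,V=He^{\pm i\theta},
\]
with $\psi$ and $\theta$ real. The constraint (\ref{con}) becomes
\begin{equation}\label{sig}
\e H'^2+2khHH'-\delta h^2H^2-1=
\begin{cases}+\e H^2\psi'^2&\text{(indefinite)},\\ -\e H^2\theta'^2&\text{(positive definite)}.\end{cases}
\end{equation}
The left side depends only on $F$ and $R$. If these functions are common to the two solutions, then $\psi'=\theta'=0$. Equation (\ref{psi}) gives $hu=0$, so both tetrads are diagonal. This proves Theorem 2(b).

\section{Calculation of the Energy}

The energy inside a sphere is the flux of the superpotential \cite{SNK},
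\[
E(r)=-\oint{\cal U}_0{}^{0j}n_j\,dS,\qquad
{\cal U}_\mu{}^{\nu\rho}=\lambda^i{}_\mu\,\frac{\partial{\cal L}}{\partial\lambda^i{}_{\nu,\rho}},
\]
where $\lambda^i{}_\mu$ is the dual tetrad. This flux depends only on $\chi$ and on the sphere, so it can be evaluated in the coordinates $(v,r)$. The time components of the dual tetrad are $(y+z)/2$ and $n^a(y-z)/2$, and $y',z'$ enter the torsion only through them. Hence
\begin{equation}
E(r)=-\frac1{2\Delta}\left(U\frac{\partial L}{\partial U'}+V\frac{\partial L}{\partial V'}\right)=-\frac12\,(U\eta+V\xi).
\end{equation}
For the black holes of Theorem 1(a), $E(r)$ is finite and positive on and outside the horizon, by (\ref{signs}). Since $R\xi,R\eta\to-m$, the total energy is
\begin{equation}
E=m ,
\end{equation}
as the far-field calculation of \cite{SNK} leads one to expect. At $\e=0$ the energy depends on an arbitrary function in the tetrad \cite{SNH,MWN}. Here the field equations leave no such function.

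The mass can also be read at the horizon. Let $R_H=R(0)$. The surface gravity is $\kappa_H=F'(0)/2=U(0)/(2xR_H^2)$, and (\ref{fe}) gives $2m=U(0)q_0$. Using (\ref{data}), we get the Smarr-type relation
\begin{equation}
m=(1-2\e\xi_0)\,\kappa_HR_H^2 .
\end{equation}
The number $\xi_0$ is negative and depends only on $\e$. So $m-\kappa_HR_H^2$, which vanishes for the Schwarzschild field, has the sign of $\e$.

\section{Comparison and Discussion}

The black holes belong to the family of tetrads considered in \cite{MWN}, namely $\lambda_0=A\,\partial_t+D\,x^a\partial_a$ and $\lambda_a=B\,\partial_a$. Writing $\varrho^2=x^ax^a$, the correspondence is
\[
dt=dv-\frac{A\,dr}y,\qquad \frac{d\varrho}\varrho=\frac{2\,dr}{U+V},\qquad
A=\frac{2R}{U+V},\qquad B=\frac\varrho R,\qquad D=\frac{V-U}{R(U+V)} .
\]
These functions are analytic across the horizon, and $D<0$ throughout the exterior. Table 1 compares the new solutions with the earlier Lorentzian ones.

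\begin{table}[ht]
\centering\small
\caption{Comparison of the solutions with indefinite metric}
\medskip
\begin{tabular}{|l|c|c|c|}\hline
&Hayashi--Shirafuji \cite{HS}&Mikhail et al.\ \cite{MWN}, Case I&Present work\\ \hline
Parameter&$\e\neq0$ allowed&$\e=0$&$\e<1$, $\e\neq0$\\ \hline
Tetrad&diagonal&non-diagonal&non-diagonal\\ \hline
Freedom&$m$&$m$ and a function&$m>0$\\ \hline
Schwarzschild metric&only for $\e=0$&yes&no\\ \hline
Tetrad at the horizon&singular&depends on the function&analytic\\ \hline
Energy&$m$&depends on the function&$m$\\ \hline
\end{tabular}
\end{table}

The new metric differs from the Schwarzschild one by (\ref{mass}). It differs from that of Hayashi and Shirafuji by (\ref{sig}), whose left side vanishes for a diagonal tetrad.

It is easy to see why these solutions were missed. A diagonal tetrad has $e_0$ parallel to $\chi$, and cannot be regular where $\chi$ becomes null. For a regular tetrad the boost relative to $\chi$ must diverge logarithmically,
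\[
\psi=-\tfrac12\ln(R-R_H)+O(1).
\]
The near-horizon analysis of \cite{LCH,LCY} assumes instead that $\psi$ behaves as a power of $R-R_H$ (equation (28) of \cite{LCY}), and so leaves this case out. The omission matters for the models accepted there. The ghost-free Type III family of \cite{LCY} is, in our notation, $4a_3=9a_1$ with $0<\e<1/4$. By Theorem 1, each member of it has exactly one black hole of the form (\ref{tet}) for every positive mass.

The effect of the signature also depends on $\e$. At $\e=0$ the right side of (\ref{sig}) vanishes, and the metric is insensitive to the boost or rotation of the tetrad. For $\e\ne0$ a boost and a rotation contribute with opposite signs, and the two theories have different real solutions. By Theorem 2, neither way of changing the signature produces the black holes. The only asymptotically flat Lorentzian solution that either can produce is the diagonal one.

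Some limits of the results should be stated. The black holes are determined by a convergent series at the horizon and its continuation, and we have no closed form for them. Uniqueness is proved among stationary tetrads admitting improper rotations, and the parity-violating term $C^\mu a_\mu$ is not included in (\ref{lag}). For $\e<0$ and for $1/4<\e<1$ we have not excluded further black holes with throats. The deep interior and the dynamical stability of the solutions remain open.

\end{document}
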